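\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem*{claim}{Claim}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{propo}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{quest}[theor]{Question}

\DeclareMathOperator{\cov}{\mathbf{cov}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\newcommand{\eq}{{\mathfrak e\mathfrak q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Fam}{{\mathcal S}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\rest}{{\restriction}}

\title[Affine images of a nowhere dense set]{The number of affine images of a
nowhere dense set needed to cover a compact group}
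\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{group actions, nowhere dense sets, Polish groups, cardinal
invariants, finitely additive measures}
\subjclass[2020]{03E17, 03E35, 22F05}

\begin{document}
\begin{abstract}
For an action $\alpha$ of a Polish group on a Polish space, let $\cov_\alpha$
be the least number of translates of one closed nowhere dense set that cover
the space. For groups acting on themselves only two values, $\cov(\M)$ and
$\eq$, have been found. It is shown to be consistent that the transitive
actions of a single Polish group on the Cantor set take continuum many
different values. The examples are affine actions on compact abelian groups.
For instance, the cardinals attached to the groups $(\Z/p)^\omega$ can be any
regular uncountable cardinals, chosen independently for each prime $p$.
\end{abstract}
\maketitle

Miller and Stepr\={a}ns \cite{MS} attached a covering number $\cov_\alpha$ to
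each action $\alpha$ of a group on a Polish space. They concentrated on Polish
groups acting on themselves and found two values. Groups such as $\Z^\omega$
and the infinite symmetric group give $\cov(\M)$, the covering number of the
meagre ideal. The real line and infinite products of finite groups give a
consistently larger cardinal $\eq$. They asked whether groups yield any other
values, and closed by proposing the study of general actions. Later work has
supported the picture of two values. Dobrowolski and Marciszewski \cite{DM}
obtained $\cov(\M)$ for every non-locally compact Polish group with a complete
left invariant metric. For locally compact groups, the extension of the
Galvin--Mycielski--Solovay theorem due to Kysiak and Fremlin turns the problem
into one about strong measure zero. From this point of view Hru\v{s}\'ak,
Wohofsky and Zindulka \cite{HWZ} solved several of the problems in \cite{MS}.
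A survey is given in \cite{HZ}.

The purpose of this paper is to show that no short list of values exists for
actions, even for transitive actions on the Cantor set. All such actions have
covering numbers between $\cov(\M)$ and $\eq$, but Theorem~\ref{main} provides
continuum many of them whose covering numbers can be prescribed independently.
In particular, the number of affine images of a nowhere dense set needed to
cover $(\Z/2)^\omega$ can be either smaller or larger than the corresponding
number for $(\Z/3)^\omega$, although the two agree when only translations are
allowed.

Large families of distinct cardinal invariants were obtained by Goldstern and
Shelah \cite{GS}, Kellner \cite{Kel}, and Kamo and Osuga \cite{KO}. Those
invariants are distinguished by the rates of growth of certain functions. Since
$\cov_\alpha$ is a minimum over all closed nowhere dense sets, it has no
parameter of that kind. The distinction here comes instead from the
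characteristic of a finite field, by way of additive combinatorics. The forcing
uses finitely additive measures along a finite support iteration, an idea that
goes back to Kamburelis \cite{Kam} and Shelah \cite{Sh} and is developed in
\cite{CMU}. The levels in the iteration play the part of the rows in the matrix
iterations of Blass and Shelah \cite{BS}. The operators of
Lemma~\ref{operators} allow one independent system of rows for each action.

In what follows, an \emph{open coset} in a compact abelian group is a coset of
an open subgroup, and its \emph{index} is the index of that subgroup. Haar
probability measure is denoted by $m$, so an open coset of index $f$ has measure
$1/f$. The groups considered have only countably many open cosets. These are
coded by finite objects, and they will be identified with their
reinterpretations in forcing extensions. Dual groups are written additively.

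\begin{defin}
If $\alpha$ is an action of a group $G$ on a Polish space $X$, then
$\cov_\alpha$ is the least cardinality of a set $Q\subseteq G$ such that
$QC=X$ for some closed nowhere dense $C\subseteq X$. The cardinal $\eq$ is the
least cardinality of a subset of the Cantor set that does not have strong
measure zero.
\end{defin}

For the equivalence of this definition of $\eq$ with the combinatorial one used
in \cite{MS}, see \cite{BJ} or \cite{HWZ}. The range of possible values is
located by an adaptation of Prikry's well known argument (see \cite{HZ}).

\begin{propo}\label{bounds}
Suppose that $\alpha$ is a continuous action of a Polish group $G$ on a
non-empty Polish space $X$, and that the points whose stabilizers are not open
are dense in $X$. Then $\cov(\M)\leq\cov_\alpha\leq\eq$. In particular, this
holds for every continuous transitive action of a Polish group on the Cantor
set.
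\end{propo}

\begin{proof}
An isolated point has an open stabilizer, so $X$ is perfect and the first
inequality follows. Let $\{d_n\}_{n\in\omega}$ be a dense set of points whose
stabilizers are not open, and hence are nowhere dense. By Mycielski's theorem
\cite[19.1]{Kec} there is a Cantor set $P\subseteq G$ on which each of the maps
$g\mapsto g^{-1}d_n$ is one-to-one. Fix a metric on $P$. Choose $Q\subseteq P$
of cardinality $\eq$ and numbers $\epsilon_n>0$ such that $Q$ has no cover whose
$n$th member has diameter at most $\epsilon_n$.

There is an open $U_n\ni d_n$ such that $\{g\in P: gx\in U_n\}$ has diameter at
most $\epsilon_n$ for every $x\in X$. Otherwise compactness gives $g_k\to g$ and
$g_k'\to g'\neq g$ in $P$, and points $x_k$, such that $g_kx_k$ and $g_k'x_k$
both tend to $d_n$. Then $x_k$ tends to both $g^{-1}d_n$ and $g'^{-1}d_n$, which
is impossible. Now $C=X\setminus\bigcup_nU_n$ is closed and nowhere dense, and
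for each $x$ there is $g\in Q$ with $gx\in C$. Hence $Q^{-1}C=X$.
\end{proof}

\begin{defin}
For a non-empty set $S$ of primes let $X_S=\prod_{p\in S}(\Z/p)^\omega$. An
\emph{affine map} of $X_S$ is a continuous automorphism followed by a
translation. Let $\alpha_S$ be the action on $X_S$ of the group of all affine
maps, and write $\alpha_p$ for $\alpha_{\{p\}}$.
\end{defin}

The space $X_S$ is a Cantor set. The affine maps form a closed subgroup of its
homeomorphism group, and they act transitively. It is shown in \cite{MS} that
for such an action the covering number is unchanged if meagre sets are allowed
in place of closed nowhere dense ones. It will be convenient to write $X_S$ also
as $\prod_{n\in\omega}\Z/q_n$, where the sequence $(q_n)$ lists each member of
$S$ infinitely often.

The next lemma shows that the affine images of a nowhere dense set have holes of
uniform size.

\begin{lemma}\label{holes}
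For each closed nowhere dense $C\subseteq X_S$ and each integer $w\geq1$ there is
an integer $f$ with the following property. For every affine map $g$, every open
coset of index at most $w$ contains an open coset of index at most $f$ that is
disjoint from $gC$.
\end{lemma}

\begin{proof}
Affine maps preserve open cosets and their indices, so it may be assumed that $g$
is the identity. Choose open subgroups $K_0\supseteq K_1\supseteq\dots\supseteq
K_w$ such that each coset of $K_i$ contains a coset of $K_{i+1}$ disjoint from
$C$. Let $x+U$ be an open coset of index at most $w$. The indices of the $w+1$
groups $U+K_i$ are non-decreasing and lie between $1$ and $w$, so
$U+K_i=U+K_{i+1}$ for some $i$. Let $K\subseteq x+K_i$ be a coset of $K_{i+1}$
disjoint from $C$. Since $K\subseteq x+U+K_{i+1}$, it meets $x+U$. The
intersection is an open coset of index at most $f=w\,[X_S:K_w]$.
\end{proof}

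The following statement combines the Balog--Szemer\'edi--Gowers theorem with
Pl\"unnecke's inequality. Proofs are in \S2.5 and Chapter~6 of \cite{TV}.

\begin{theor}\label{bsg}
For every $c>0$ there is $K\geq1$ with the following property. Let $\Gamma$ be a
non-empty finite subset of an abelian group in which the equation
$\gamma_1+\gamma_2=\gamma_3+\gamma_4$ has at least $c|\Gamma|^3$ solutions. Then
there is $\Gamma'\subseteq\Gamma$ such that $|\Gamma'|\geq|\Gamma|/K$ and, for
every $j\geq1$, the $j$-fold sumset $\Gamma'+\dots+\Gamma'$ has at most
$K^j|\Gamma'|$ elements.
\end{theor}

It yields a version of Wiener's lemma on measures without atoms that is uniform
in a second variable. This is the only place where the difference between primes
is used. The passage from large Fourier coefficients to additive quadruples
follows Gowers \cite{Gow}.

\begin{lemma}\label{wiener}
Let $p\notin S$ be a prime and let $Y=(\Z/p)^\omega$. Let $\nu$ be a positive
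Borel measure on $Y\times X_S$ whose projection to $Y$ has no atoms and whose
projection to $X_S$ is at most $m$. Let $V_0\subseteq V_1\subseteq\cdots$ be
finite subgroups with union $\widehat Y$. Fix $M\geq1$ and put
$$w(v)=\sup\Big\{\Big|\int v(y)a(x)\,d\nu(y,x)\Big| :
a\in\widehat{X_S},\ Ma=0\Big\}.$$
Then the average of $w$ over $V_N$ tends to $0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
The characters of $X_S$ have orders prime to $p$, so it may be assumed that $M$
is prime to $p$. Suppose that the conclusion fails. Since $0\leq w\leq1$, there
is $\epsilon>0$ such that for infinitely many $N$ the set
$\Lambda=\{v\in V_N: w(v)>\epsilon\}$ has at least $\epsilon|V_N|$ elements. Fix
such an $N$. For $v\in\Lambda$ choose a character $a_v$ with $Ma_v=0$ and a
complex number $t_v$ of modulus one such that
$t_v\int v(y)a_v(x)\,d\nu>\epsilon$. Put
$$P(y,x)=\sum_{v\in\Lambda}t_v\,v(y)\,a_v(x),\qquad
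\Gamma=\{(v,a_v):v\in\Lambda\}.$$
Then $\epsilon|\Lambda|\leq\int\max_y|P(y,x)|\,dm(x)$. For fixed $x$, the
function $P(\cdot,x)$ is constant on each of the $|V_N|$ cosets of the
annihilator $V_N^\perp$. By H\"older's inequality,
$$(\epsilon|\Lambda|)^4\leq\int\max_y|P(y,x)|^4\,dm(x)
\leq|V_N|\iint|P(y,x)|^4\,dm(y)\,dm(x).$$
By orthogonality, the last integral is at most the number of solutions of
$\gamma_1+\gamma_2=\gamma_3+\gamma_4$ in $\Gamma$. That number is therefore at
least $\epsilon^5|\Gamma|^3$. Let $K$ and $\Gamma'$ be given by
Theorem~\ref{bsg} with $c=\epsilon^5$, and let
$A=\{a_v:(v,a_v)\in\Gamma'\}$.

Choose a positive integer $j$ with $j\equiv0\pmod p$ and $j\equiv1\pmod M$. Then
$j\cdot(v,a_v)=(0,a_v)$, so the $(j+1)$-fold sumset of $\Gamma'$ contains
$\Gamma'+(\{0\}\times A)$. Since $\Gamma'$ is the graph of a function, this set
has exactly $|\Gamma'||A|$ elements. Hence $|A|\leq K^{j+1}$, and some character
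$a$ equals $a_v$ for at least $\epsilon K^{-j-2}|V_N|$ values of $v$. It follows
that
$$\epsilon^3K^{-j-2}\leq\frac1{|V_N|}\sum_{v\in V_N}
\Big|\int v(y)a(x)\,d\nu\Big|^2
\leq(\nu\times\nu)\{((y,x),(y',x')):y-y'\in V_N^\perp\}.$$
The left side does not depend on $N$. The right side tends to $0$, because the
groups $V_N^\perp$ decrease to $\{0\}$ and the projection of $\nu$ to $Y$ has no
atoms. This is a contradiction.
\end{proof}

\begin{lemma}\label{step}
Let $p\notin S$ be a prime and let $Y=(\Z/p)^\omega$. Let $\nu$ be a Borel
probability measure on $Y\times X_S$ whose projection to $X_S$ is $m$. For all
$k,f\geq1$ there is an open coset $H\subseteq Y$ of index $p^k$ such that
$$\nu(H\times L)\leq2p^{-k}m(L)$$
for every open coset $L\subseteq X_S$ of index at most $f$.
\end{lemma}

\begin{proof}
Put $\epsilon=p^{-k}/2f$. Let $Z$ be the countable set of atoms of the
projection of $\nu$ to $Y$. Choose a finite subgroup $F\subseteq Y$ such that
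$\nu((Z\setminus F)\times X_S)\leq\epsilon$, and let $\nu'$ be the restriction of
$\nu$ to $(Y\setminus Z)\times X_S$. Since $Y/F\cong Y$, Lemma~\ref{wiener}
applies to the image of $\nu'$ in $(Y/F)\times X_S$, with $M=f!$. Regard the
members of $V_N$ as characters of $Y$ that are trivial on $F$.

Choose $v_1,\dots,v_k$ independently and uniformly from $V_N$. Each non-trivial
linear combination of them is uniformly distributed in $V_N$. So if $N$ is
large, there is a choice for which every such combination $v$ satisfies $v\neq0$
and $w(v)\leq\epsilon$. Let $H$ be the set on which all of $v_1,\dots,v_k$ take
the value $e^{2\pi i/p}$. This is an open coset of index $p^k$, and it is
disjoint from $F$.

The indicator function of $H$ is $p^{-k}\sum c_vv$, where $v$ ranges over the
span of $v_1,\dots,v_k$, $|c_v|=1$ and $c_0=1$. If $L$ has index at most $f$,
then its indicator function is an average of unimodular multiples of characters
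$a$ with $Ma=0$. Hence $\nu'(H\times L)\leq p^{-k}\nu'(Y\times L)+\epsilon$, and
so
$$\nu(H\times L)\leq p^{-k}m(L)+2\epsilon\leq2p^{-k}m(L).\qedhere$$
\end{proof}

Some preparation is needed for the forcing. For a complete Boolean algebra $\B$,
let $L^\infty(\B)$ be the space of continuous real functions on its Stone space.
Its elements will be regarded as $\B$-names for reals that are bounded by a
constant of the ground model. An element $b\in\B$ is identified with the name
whose value is $1$ if $b$ is in the generic filter and $0$ otherwise, so meets
are written as products. A \emph{mean} is a positive linear map between two such
spaces that sends $1$ to $1$. These spaces are Dedekind complete, so
Kantorovich's extension theorem applies \cite[Chapter~1]{AB}: a positive linear
map into $L^\infty(\K)$, defined on a subspace of $L^\infty(\B)$ containing $1$,
has a positive linear extension to all of $L^\infty(\B)$.

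\begin{defin}\label{box}
Let $O_n$, for $n\in\omega$, be non-empty countable sets, each carrying a
probability measure that gives positive mass to every point. Let
$\Omega=\prod_nO_n$, with the product topology and the product measure $m$. Let
$J$ be the set of finite initial segments of members of $\Omega$, and let $[s]$
be the cylinder determined by $s\in J$. A \emph{box} is a subset of $\Omega$ of
positive measure that has the form $\prod_nA_n$. For a family $\T$ of boxes,
$\Q(\T)$ is the set of all non-empty finite intersections of cylinders and
members of $\T$, ordered by inclusion.
\end{defin}

A product $\prod_nA_n$ of non-empty sets is a box just when the measures of the
sets $O_n\setminus A_n$ are summable. So every condition is a box, and $\Q(\T)$
is ccc. Boxes are closed. Hence, if a condition $q$ is not covered by conditions
$q_1,\dots,q_k$, then $q$ meets a cylinder that misses all the $q_i$. This has
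two consequences. First, $\Q(\T)$ is dense in the subalgebra of the measure
algebra that it generates. Each conditional measure $m(\,\cdot\mid[s])$ therefore
extends to a finitely additive probability measure on the completion of
$\Q(\T)$. Second, the generic filter determines a point $z\in\Omega$ and consists
of the conditions containing $z$. For each such condition $q$, the measure
$m(q\mid[z\rest\ell])$ tends to $1$ as $\ell\to\infty$.

Now let $\langle\B_\xi:\xi\leq\Theta\rangle$ be the complete Boolean algebras of
a finite support iteration of forcings $\Q(\T_\xi)$. The sets $O_n$ used at
coordinate $\xi$, and their measures, are to lie in the ground model, while
$\T_\xi$ is given by a $\B_\xi$-name. Write $J_\xi$ for the set of initial
segments and $z_\xi$ for the generic point. For $s\in J_\xi$, fix a name for an
extension of $m(\,\cdot\mid[s])$ as above. Integration against it is a mean
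$$E_s:L^\infty(\B_{\xi+1})\to L^\infty(\B_\xi)$$
such that $E_s(gh)=gE_s(h)$ for $g\in L^\infty(\B_\xi)$. Given names $g_s$ for
$s\in J_\xi$, let $g_s|_{s=z_\xi\rest\ell}$ be the name that takes the value of
$g_s$ when $z_\xi\rest\ell=s$. The last remark of the previous paragraph shows
that, for $b\in\B_{\xi+1}$, it is forced that
\begin{equation}\label{density}
\lim_{\ell\to\infty}(E_sb)|_{s=z_\xi\rest\ell}=b.
\end{equation}

An \emph{assignment} is a finite function $u$ such that
$\dom u\subseteq\Theta$ and $u(\xi)\in J_\xi$ for $\xi\in\dom u$. The next lemma
gives a way of integrating out the coordinates in $\dom u$ while leaving the
other coordinates in place.

\begin{lemma}\label{operators}
There are means $\varphi_u:L^\infty(\B_\Theta)\to L^\infty(\B_\Theta)$, one for
each assignment $u$, with the following properties.
\begin{itemize}
\item[(a)] The map $\varphi_\emptyset$ is the identity. Each $\varphi_u$ maps
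$L^\infty(\B_\xi)$ into itself, and agrees there with $\varphi_{u\rest\xi}$.
\item[(b)] If $h\in L^\infty(\B_{\xi+1})$ and $\xi\in\dom u$, then
$\varphi_u(h)=\varphi_u(E_{u(\xi)}h)$.
\item[(c)] If $h\in L^\infty(\B_{\xi+1})$ and $\xi\notin\dom u$, then it is
forced that
$$\varphi_u(h)\leq\limsup_{\ell\to\infty}\,
\big(\varphi_u(E_sh)\big)\big|_{s=z_\xi\rest\ell}.$$
\item[(d)] Each $h$ has a countable set $\supp(h)\subseteq\Theta$ such that
$\varphi_u(h)=\varphi_{u\rest\supp(h)}(h)$ for all $u$.
\end{itemize}
The means and supports on $L^\infty(\B_\xi)$ are defined by recursion from the
iteration up to $\xi$ alone, so they may be used in choosing $\T_\xi$.
\end{lemma}

\begin{proof}
Let $\K_\xi$ be the Cohen algebra that adds an element of
$\prod_{\zeta<\xi}J_\zeta$ by finite conditions. Means
$$\pi_\xi:L^\infty(\B_\xi)\to L^\infty(\K_\xi),\qquad
\rho_\xi:L^\infty(\K_\xi)\to L^\infty(\B_\xi)$$
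will be constructed so that each extends its predecessors and $\rho_\xi\pi_\xi$
is the identity. For $\xi=0$ both spaces consist of the constants.

At a successor step, identify $L^\infty(\K_{\xi+1})$ with the space of bounded
families $(k_s)_{s\in J_\xi}$ from $L^\infty(\K_\xi)$. The subspace
$L^\infty(\K_\xi)$ consists of the constant families. Let $W$ be a
$\B_{\xi+1}$-name for a non-principal ultrafilter on $\omega$, and put
$$\pi_{\xi+1}(h)=\big(\pi_\xi(E_sh)\big)_{s\in J_\xi},\qquad
\rho_{\xi+1}\big((k_s)_s\big)=
\lim_{\ell\to W}\big(\rho_\xi(k_s)\big)\big|_{s=z_\xi\rest\ell}.$$
These are means extending $\pi_\xi$ and $\rho_\xi$. By \eqref{density}, their
composition fixes each element of $\B_{\xi+1}$. It is therefore the identity,
since means are continuous and the algebra spans a norm dense subspace.

At a limit $\xi$, extend $\bigcup_{\zeta<\xi}\pi_\zeta$ and
$\bigcup_{\zeta<\xi}\rho_\zeta$ by Kantorovich's theorem. Let $b\in\B_\xi$. For
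every $a\leq b$ in $\bigcup_{\zeta<\xi}\B_\zeta$, positivity gives
$\rho_\xi\pi_\xi(b)\geq a$. These elements $a$ have supremum $b$, so
$\rho_\xi\pi_\xi(b)\geq b$. The same holds for $1-b$, and hence
$\rho_\xi\pi_\xi(b)=b$. Again the composition is the identity.

For $k\in L^\infty(\K_\xi)$, let $R_uk$ be the name obtained by evaluating $k$ on
the generic sequence after overwriting it with $u\rest\xi$. A finite modification
of a generic sequence is generic, so $R_u$ is a well defined mean. Put
$\varphi_u=\rho_\xi R_u\pi_\xi$ on $L^\infty(\B_\xi)$. These definitions are
coherent and give (a). On $L^\infty(\K_{\xi+1})$, the map $R_u$ sends $(k_s)_s$
to $R_uk_{u(\xi)}$ if $\xi\in\dom u$, and to $(R_uk_s)_s$ otherwise. This gives
(b) and (c). Finally, $\K_\xi$ is ccc, so $\pi_\xi(h)$ depends on only countably
many coordinates of the generic sequence. Choose such a set of coordinates as
$\supp(h)$ at the first stage at which $h$ appears. This gives (d).
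\end{proof}

\begin{defin}\label{separated}
A family $\Fam$ of non-empty sets of primes is \emph{separated} if each
$S\in\Fam$ contains a sequence $(p^S_n)_{n\in\omega}$, repetitions being allowed,
which has only finitely many terms in any one other member of $\Fam$.
\end{defin}

Pairwise disjoint families are separated, as constant sequences show. So are
almost disjoint families of infinite sets.

\begin{theor}\label{main}
Let $\Fam$ be a separated family, and for each $S\in\Fam$ let $\lambda_S$ be a
regular uncountable cardinal. Then there is a ccc forcing extension in which
$\cov_{\alpha_S}=\lambda_S$ for every $S\in\Fam$.
\end{theor}

\begin{proof}
Fix $S\in\Fam$ for the moment and write $p_n=p^S_n$. Let
$Y_n=(\Z/p_n)^\omega$, and let $O_n$ be the set of open cosets of index
$p_n^{n+1}$ in $Y_n$. Define a probability measure on $O_n$ by giving positive
masses to the open subgroups of that index and sharing the mass of each equally
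among its cosets. Let $\Omega_S=\prod_nO_n$.

Suppose that $\mu=(\mu_n)_{n\in\omega}$, where $\mu_n$ is a Borel probability
measure on $Y_n$. The expected value of $\mu_n(H)$ for $H\in O_n$ is
$p_n^{-n-1}\leq2^{-n-1}$. So for rational $r\in(1/2,1)$, Markov's inequality
gives
\begin{equation}\label{markov}
\{H\in O_n:\mu_n(H)>r^n\}\text{ has measure at most }\tfrac12(2r)^{-n}.
\end{equation}
Consequently, for each $k$ the following set is a box:
$$T(\mu,k,r)=\{z\in\Omega_S:\mu_n(z(n))\leq r^n\text{ for all }n\geq k\}.$$

The iteration consists of $\omega_1$ consecutive blocks, so its length $\Theta$
has cofinality $\omega_1$. For each $S\in\Fam$ and $\gamma<\lambda_S$, every
block contains one \emph{point coordinate} and one \emph{coset coordinate} of
\emph{type} $S$ and \emph{level} $\gamma$. At a point coordinate of type $S$,
apply Definition~\ref{box} to $\Omega=X_S=\prod_n\Z/q_n$ with Haar measure and
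$\T=\emptyset$. This adds a Cohen generic point of $X_S$. At a coset coordinate
$\xi$ of type $S$, use $\Omega_S$ and a family $\T_\xi$ defined as follows.

A \emph{weight} of type $S$ is a name for a sequence $\mu$ as above. It is
determined by the countably many bounded names $\mu_n(H)$, where $H\subseteq Y_n$
is clopen. Applying $\varphi_u$ to each of these preserves positivity, finite
additivity and total mass. A finitely additive probability measure on the clopen
sets extends uniquely to a Borel measure, so the result is another weight
$\varphi_u\mu$. Let $D(\mu)$ be the union of the supports of all the $\mu_n(H)$
and of all the Boolean values $\bv{\mu_n(H)>t}$ with $t$ rational. By
Lemma~\ref{operators}(d), the weight $\varphi_u\mu$ depends only on
$u\rest D(\mu)$, so there are only countably many such weights. Hence the closure
of $\{\mu\}$ under all the $\varphi_u$ is countable. Let $D^*(\mu)$ be the union
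of the sets $D(\mu')$ for $\mu'$ in this closure. It is countable as well.

Say that $\mu$ is \emph{allowed} at a coset coordinate $\xi$ of type $S$ and
level $\gamma$ if $\mu$ is a $\B_\xi$-name, has type $S$, and $D^*(\mu)$ contains
no coordinate of type $S$ and level at least $\gamma$. If $\mu$ is allowed at
$\xi$, then so is every $\varphi_u\mu$. Let $\T_\xi$ be the name for the family
of all boxes $T(\mu,k,r)$ with $\mu$ allowed at $\xi$. This completes the
definition of the iteration. It is ccc, and every real in the extension appears
at some stage before $\Theta$.

\medskip
To see that $\cov_{\alpha_S}\leq\lambda_S$, work in the extension and identify
$X_S$ with the isomorphic group $X_S\times\prod_nY_n$. For $z\in\Omega_S$ put
$$C_z=\{(x,y):y(n)\notin z(n)\text{ for all }n\}.$$
This set is closed and nowhere dense. Any two open cosets of the same index in
$Y_n$ are related by an affine map of $Y_n$, so all the sets $C_z$ are affine
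images of any one of them.

Given $(x,y)$, take a name for it at an intermediate stage, and let $\mu$ be the
weight in which $\mu_n$ is the point mass at $y(n)$. Since $D^*(\mu)$ is
countable and $\lambda_S$ is regular and uncountable, $\mu$ is allowed at some
later coset coordinate $\xi$ of type $S$. The measure of $T(\mu,k,3/4)$ tends to
$1$ as $k\to\infty$, so by genericity $z_\xi\in T(\mu,k,3/4)$ for some $k\geq1$.
This means that $y(n)\notin z_\xi(n)$ for all $n\geq k$. Hence $(x,y)\in C_z$ for
some finite modification $z$ of $z_\xi$. There are $\lambda_S$ coset coordinates
of type $S$, and each $z_\xi$ has countably many finite modifications. The
inequality follows.

\medskip
For the reverse inequality, fix $S\in\Fam$ and a cardinal $\kappa<\lambda_S$. Let
$\dot C$ be a name for a closed nowhere dense subset of $X_S$, and let
$\dot g_\iota$, for $\iota<\kappa$, be names for affine maps. For each open coset
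$L\subseteq X_S$ put
$$d_{\iota,L}=\bv{L\cap\dot g_\iota\dot C=\emptyset}.$$
Choose $\gamma<\lambda_S$ greater than the level of every coordinate of type $S$
that belongs to any of the sets $\supp(d_{\iota,L})$. Then choose a point
coordinate $\theta$ of type $S$ and level $\gamma$, so late that $\dot C$ is a
$\B_\theta$-name. It will be shown that $z_\theta$ is forced to lie outside every
$\dot g_\iota\dot C$.

Write $a_L=\bv{z_\theta\in L}$ for clopen $L\subseteq X_S$. Call an assignment
$u$ \emph{admissible} if $\theta=\min\dom u$, $u(\theta)$ is the empty sequence,
and all members of $\dom u$ have type $S$ and level at least $\gamma$. For such
$u$, Lemma~\ref{operators} gives
\begin{equation}\label{fixed}
\varphi_u(a_L)=m(L)\qquad\text{and}\qquad
\varphi_u(d_{\iota,L})=d_{\iota,L}.
\end{equation}

\begin{claim}
Let $\theta<\zeta\leq\Theta$, let $b\in\B_\zeta$ be non-zero and let
$0<\epsilon<1$. There are an admissible $u$ with $\dom u\subseteq\zeta$ and an
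open coset $L_0\subseteq X_S$ such that the following holds. For every
$\B_\theta$-name $\dot f$ for an integer, there are an integer $f\geq1$ and a
non-zero $b^*\in\B_\zeta$ which forces that $\dot f\leq f$ and that
$$\varphi_u\big(a_L(1-b)\big)\leq\epsilon\,m(L)$$
for all open cosets $L\subseteq L_0$ of index at most $f$.
\end{claim}

\begin{proof}
Proceed by induction on $\zeta$. Note that it is harmless to replace $b$ by a
smaller non-zero element. So if $\zeta=\theta+1$, it may be assumed that
$b=a\,a_{L_0}$, where $a\in\B_\theta$ and $L_0$ is a cylinder. Let $u$ have
domain $\{\theta\}$. By (a) and (b) of Lemma~\ref{operators},
$\varphi_u(a_L(1-b))=(1-a)m(L)$ for $L\subseteq L_0$. Take any non-zero
$b^*\leq a$ in $\B_\theta$ that decides $\dot f$. The limit case is immediate,
because the earlier algebras are dense.

Let $\zeta=\xi+1$, where $\xi>\theta$. There is a non-zero element of $\B_\xi$
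forcing that a certain condition
$q=[s_0]\cap\bigcap_{i<j}T(\mu^i,k_i,r_i)$ lies below $b$, where the weights
$\mu^i$ are allowed at $\xi$. At a point coordinate, $j=0$. Choose a rational
$r\in(1/2,1)$ with $r\leq r_i$ for all $i$, and put
$$\sigma(\ell)=j\sum_{n\geq\ell}(2r)^{-n}.$$
Fix $\ell$, larger than $|s_0|$ and all the $k_i$, such that
$\sigma(\ell)<\epsilon/4$. If $\xi$ has type $R\neq S$, require also that
$p^R_n\notin S$ for $n\geq\ell$. Strengthen the element of $\B_\xi$ to some $a$
forcing that a particular $s$ of length $\ell$ is an initial segment of a member
of $q$. Then $ae\leq b$, where
$$e=\bv{z_\xi\in[s]\cap\textstyle\bigcap_{i<j}T(\mu^i,\ell,r)}.$$
By \eqref{markov}, the box appearing here is forced to be non-empty. So $e$ is
compatible with every non-zero element of $\B_\xi$. For the same reason, whenever
$t\in J_\xi$ extends $s$,
\begin{equation}\label{tail}
E_t(1-e)\leq\sum_{i<j}\ \sum_{\ell\leq n<|t|}\bv{\mu^i_n(t(n))>r^n}
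+\sigma(|t|).
\end{equation}

Apply the induction hypothesis to $a$ and $\epsilon/2$ to obtain $u$ and $L_0$.
Given $\dot f$, it provides $f$ and $a^*\in\B_\xi$. Since
$1-b\leq(1-a)+(1-e)$, it suffices to find a non-zero $b^*\leq a^*$ forcing
\begin{equation}\label{goal}
\varphi_u\big(a_L(1-e)\big)\leq\tfrac\epsilon2\,m(L)
\end{equation}
for all open cosets $L$ of index at most $f$. Here $u$ may first be extended to
$\xi$, in a way that does not depend on $\dot f$.

\emph{Case 1: $\xi$ has type $S$ and level at least $\gamma$.} Extend $u$ by
setting $u(\xi)=s$. It remains admissible, and $\varphi_u$ is unchanged on
$L^\infty(\B_\xi)$. By Lemma~\ref{operators}(b), \eqref{tail} and \eqref{fixed},
$$\varphi_u\big(a_L(1-e)\big)=\varphi_u\big(a_LE_s(1-e)\big)
\leq\sigma(\ell)\,m(L).$$
So $b^*=a^*$ works.

In the remaining cases $u$ is not extended. Then Lemma~\ref{operators}(c) and
\eqref{tail} show that $\bv{s\subseteq z_\xi}$ forces
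\begin{equation}\label{sum}
\varphi_u\big(a_L(1-e)\big)\leq\sum_{i<j}\sum_{n\geq\ell}
\varphi_u\big(a_L\bv{\mu^i_n(H)>r^n}\big)\big|_{H=z_\xi(n)},
\end{equation}
where, as before, the substitution is made after $\varphi_u$ has been applied.

\emph{Case 2: $j=0$, or $\xi$ has type $S$ and level less than $\gamma$.} The
weights $\mu^i$, if there are any, are allowed at $\xi$, so the sets $D(\mu^i)$
are disjoint from $\dom u$. Hence $\varphi_u$ fixes each
$\bv{\mu^i_n(H)>r^n}$. The terms of \eqref{sum} are therefore at most
$\bv{\mu^i_n(z_\xi(n))>r^n}$, and $e$ forces all of these to vanish. Take
$b^*=a^*e$.

\emph{Case 3: $j\geq1$ and $\xi$ has type $R\neq S$.} Let $Y_n$ and $O_n$ now be
those associated with $R$. For $n\geq\ell$ and clopen sets $H\subseteq Y_n$ and
$L\subseteq X_S$, put
$$\nu_n(H\times L)=\frac1j\sum_{i<j}\varphi_u\big(a_L\,\mu^i_n(H)\big).$$
This defines a $\B_\xi$-name for a Borel probability measure on $Y_n\times X_S$.
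By \eqref{fixed}, its projection to $X_S$ is $m$. Since
$\bv{\mu^i_n(H)>r^n}\leq r^{-n}\mu^i_n(H)$, the right side of \eqref{sum} is at
most
\begin{equation}\label{sumtwo}
j\sum_{n\geq\ell}r^{-n}\,\nu_n\big(z_\xi(n)\times L\big).
\end{equation}
Choose a rational $r'\in(1/2,r)$, and then $k\geq\ell$ so large that
$$jf\sum_{n\geq k}(r'/r)^n<\epsilon/4\qquad\text{and}\qquad
j\sum_{n\geq k}(2r')^{-n}<1.$$
Recall that $p^R_n\notin S$ for $n\geq\ell$, and apply Lemma~\ref{step} in the
extension by $\B_\xi$. It gives a non-zero $a^{**}\leq a^*$ in $\B_\xi$ and
cosets $H_n\in O_n$, for $\ell\leq n<k$, such that $a^{**}$ forces
$$\nu_n(H_n\times L)\leq2^{-n}m(L)$$
for all open cosets $L$ of index at most $f$. Let
$s'=s^\frown(H_\ell,\dots,H_{k-1})$ and put
$$b^*=a^{**}\,\bv{z_\xi\in[s']\cap\textstyle\bigcap_{i<j}
T(\varphi_u\mu^i,k,r')}.$$
The weights $\varphi_u\mu^i$ are allowed at $\xi$, and the displayed box is
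non-empty by \eqref{markov} and the choice of $k$. So $b^*\neq0$.

Let $L$ have index at most $f$, and argue below $b^*$. The terms of
\eqref{sumtwo} with $n<k$ contribute at most
$\sigma(\ell)m(L)<\frac\epsilon4m(L)$. For $n\geq k$,
$$\nu_n\big(z_\xi(n)\times L\big)\leq
\frac1j\sum_{i<j}(\varphi_u\mu^i)_n(z_\xi(n))\leq(r')^n\leq f\,(r')^n\,m(L).$$
So these terms also contribute at most $\frac\epsilon4m(L)$. This establishes
\eqref{goal} and proves the claim.
\end{proof}

Now let $\iota<\kappa$ and let $b\in\B_\Theta$ be non-zero. Apply the claim with
$\epsilon=1/2$ to obtain $u$ and $L_0$. Let $\dot f$ name the integer given by
Lemma~\ref{holes} for $\dot C$ and the index of $L_0$. The proof of that lemma
computes this integer from the code of $\dot C$, so $\dot f$ can be taken to be a
$\B_\theta$-name. Let $f$ and $b^*$ be as in the claim. Then $b^*$ forces that
some open coset $L\subseteq L_0$ of index at most $f$ is disjoint from
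$\dot g_\iota\dot C$. So there is such an $L$ for which $b^*d\neq0$, where
$d=d_{\iota,L}$. By \eqref{fixed},
$$\varphi_u(a_L\,b\,d)\geq m(L)-\varphi_u\big(a_L(1-b)\big)-(1-d),$$
and $b^*d$ forces the right side to be at least $m(L)/2$. Therefore
$a_L\,b\,d\neq0$. This element lies below $b$ and forces
$z_\theta\notin\dot g_\iota\dot C$. Since $b$ and $\iota$ were arbitrary, the
sets $\dot g_\iota\dot C$ are forced not to cover $X_S$. Hence
$\cov_{\alpha_S}\geq\lambda_S$.
\end{proof}

\begin{corol}
Given a regular uncountable cardinal $\lambda_p$ for each prime $p$, there is a
ccc extension in which $\cov_{\alpha_p}=\lambda_p$ for all $p$. In particular, it
is consistent that a continuous transitive action $\alpha$ of a Polish group on
the Cantor set satisfies
$$\cov(\M)<\cov_\alpha<\eq.$$
\end{corol}

\begin{proof}
Apply Theorem~\ref{main} to the family of singletons. If
$\lambda_2<\lambda_3<\lambda_5$, then Proposition~\ref{bounds} shows that
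$\alpha=\alpha_3$ is as required.
\end{proof}

\begin{corol}
It is relatively consistent with ZFC that a single Polish group has
$2^{\aleph_0}$ continuous transitive actions on the Cantor set whose covering
numbers are pairwise different.
\end{corol}

\begin{proof}
Take a cardinal $\kappa$ with $\kappa=\aleph_\kappa=\kappa^{\aleph_0}$, and add
Cohen reals to arrange that $2^{\aleph_0}=\kappa$. In this model, choose an
almost disjoint family $\Fam$ of $\kappa$ infinite sets of primes, and distinct
regular uncountable cardinals $\lambda_S<\kappa$ for $S\in\Fam$. Apply
Theorem~\ref{main}. The iteration has $\kappa$ coordinates, and each weight is
determined by countably many Boolean values. So by induction each $\B_\xi$ has
cardinality at most $\kappa$, and the continuum remains $\kappa$.

Let $G$ be the product, over all primes $p$, of the groups of affine maps of
$(\Z/p)^\omega$. Every automorphism of $X_S$ preserves its Sylow subgroups. So
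the coordinatewise action of $G$ on $X_S$ induces exactly the affine maps, and
its covering number is $\lambda_S$.
\end{proof}

The theorem also determines which inequalities between two of these cardinals are
provable.

\begin{corol}
Let $R$ and $S$ be non-empty sets of primes. If $R\subseteq S$, then
$\cov_{\alpha_S}\leq\cov_{\alpha_R}$. Otherwise there is a ccc extension in which
$\cov_{\alpha_R}<\cov_{\alpha_S}$.
\end{corol}

\begin{proof}
If $R\subseteq S$, then $X_R$ is a direct factor of $X_S$. A cover of $X_R$ by
affine images of a closed nowhere dense set pulls back to such a cover of $X_S$.
If $p\in R\setminus S$, apply Theorem~\ref{main} to $\{\{p\},S\}$ with
$\lambda_{\{p\}}<\lambda_S$. In the extension,
$\cov_{\alpha_R}\leq\cov_{\alpha_p}<\cov_{\alpha_S}$.
\end{proof}

Lemma~\ref{wiener} does not distinguish between powers of one prime, and the
proof of Theorem~\ref{main} relies on a supply of open cosets. This leaves the
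following open.

\begin{quest}
Do the affine actions on $(\Z/2)^\omega$ and $(\Z/4)^\omega$ always have the same
covering number? How does the covering number of the affine action on
$(\mathbb R/\Z)^\omega$ compare with the cardinals $\cov_{\alpha_S}$?
\end{quest}

\begin{quest}
Is there a dynamical characterization of the continuous transitive actions
$\alpha$ of Polish groups for which $\cov_\alpha=\eq$ holds in every forcing
extension? Is there one for $\cov_\alpha=\cov(\M)$?
\end{quest}

\end{document}
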